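\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\av}[1]{[\![ #1 ]\!]}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title{Cahn--Hilliard inpainting recovers smooth edges\\ from an optimal number of pixels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cahn--Hilliard inpainting restores binary images well in experiments, but its analysis has not shown how close the output is to the original image. We prove a recovery theorem for the model with the double obstacle potential. An $N\times N$ binary image with smooth edges is recovered, up to a bounded number of pixel widths around the edges, from $CN^{4/3}\log N$ randomly chosen pixels. The flow starts from a coarse blur of the known pixels, and the interfacial parameter is lowered gradually. For the class of images considered, no method succeeds with $cN^{4/3}\log N$ pixels, and total variation inpainting needs at least $cN^{3/2}\log N$. We also show that edges are continued across holes of size $\delta$ with an error $O(\delta^3)$, and that the model has stationary solutions which fit the data exactly and yet are far from the image.
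\end{abstract}

\noindent\textbf{Key words.} Inpainting, Cahn--Hilliard equation, double obstacle potential, recovery guarantee, random sampling

\medskip
\noindent\textbf{AMS subject classification.} 94A08, 35K55, 49J40, 62G05

\section{Introduction}

Inpainting is the task of reconstructing an image from the part of it that is known. Methods based on partial differential equations do this by transport along isophotes \cite{BSCB}, by minimizing the total variation \cite{CS}, or by higher order flows. The last group is meant to continue edges as smooth curves rather than straight segments. Whether this leads to provably better reconstructions is a basic question about such models.

We study this question for the phase field model of Bertozzi, Esedo\={g}lu and Gillette \cite{BEG1,BEG2}. Let $I:\Omega\to\{-1,1\}$ be a binary image, $D\subset\Omega$ the damaged region, and $I_h$ the recorded data, which are available only in $\Omega\setminus D$. With the double obstacle potential \cite{BE}, first used for inpainting in \cite{BKSW}, the model asks for $u(t)\in\KK:=\{\zeta\in H^1(\Omega):|\zeta|\le1\}$ and $w(t)\in H^1(\Omega)$ such that
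\begin{subequations}\label{CH}
\begin{alignat}{2}
\langle\pd_tu,\zeta\rangle+(\nabla w,\nabla\zeta)&=(\lambda(I_h-u),\zeta)&\quad&\text{for all }\zeta\in H^1(\Omega),\label{CH1}\\
\eps(\nabla u,\nabla(u-\zeta))-\eps^{-1}(u,u-\zeta)&\le(w,u-\zeta)&&\text{for all }\zeta\in\KK.\label{CH2}
\end{alignat}
\end{subequations}
Here $\lambda=\alpha\mathbf 1_{\Omega\setminus D}$ with $\alpha>0$, and $\eps>0$ measures the width of the transition layers. In practice one first uses a large $\eps$, then lowers $\eps$ and raises $\alpha$, and finally takes the sign of $u$.

Garcke, Lam and Styles \cite{GLS} proved that \eqref{CH} has global solutions and stationary solutions, and they computed good reconstructions with up to half of the image damaged. For the quartic and logarithmic potentials there are results on existence, uniqueness, attractors and the choice of $\lambda$; see \cite{BEG2,BHS,CFM,Lam,BCFG}. For smooth data, \cite{BEG2} relates the limit $\alpha\to\infty$ to the matching of isophotes on $\pd D$. We know of no result that locates the edges produced by the flow, inside $D$, relative to the true ones.

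Error bounds do exist for other methods. Chan and Kang \cite{CK} treat harmonic and total variation inpainting. Mean square bounds under random sampling are proved for total variation in \cite{CCW} and for wavelet frames in \cite{CCY}, and shearlet inpainting across a gap is analysed in \cite{GK}. The benchmark comes from statistics. From $n$ random samples, an edge with $\gamma$ bounded derivatives can be located up to $n^{-\gamma/(\gamma+1)}$, apart from logarithms, and no better \cite{KT,MT}. The estimators used there are designed for that purpose.

Our main result, Theorem~\ref{thm:1}, is that \eqref{CH} attains this benchmark for $\gamma=3$. If $CN^{4/3}\log N$ of the $N^2$ pixels are known, then every pixel farther than a fixed number of pixel widths from the edges receives the correct colour. This holds for every weak solution and for all later times. The fraction of damaged pixels may thus tend to one at a polynomial rate. The same proof shows that the model is third order accurate across holes (Theorem~\ref{thm:2}).

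Secondly, we show that the stationary problem alone cannot give such a result, because it has solutions that fit all known pixels and are white on nearly all of $\Omega$ (Theorem~\ref{thm:3}). Lowering $\eps$ gradually avoids them.

Thirdly, the number $N^{4/3}\log N$ is optimal among all methods, including the logarithm (Theorem~\ref{thm:4}), while total variation inpainting needs at least a multiple of $N^{3/2}\log N$ pixels even for a disc.

The exponent has a simple origin. For small $\eps$ the layer follows the Mullins--Sekerka law \cite{Pego,ABC}, whose linearization is of third order. If $\lambda$ has local mean $1/\eps$, the displacement $g$ of the layer from the true edge should satisfy
\[
\pd_tg+\tfrac\pi4(-\pd_y^2)^{3/2}g+\eps^{-1}g=O(1),
\]
where $y$ is arc length. This gives $g=O(\eps)$, and the equation averages the data over a length $\eps^{1/3}$ along the edge. So we need known pixels only in every box of size $\eps^{1/3}\times\eps$. The difficulty is that $\lambda$ is rough and mostly zero, and that $g$ is as large as the layer width, so that we cannot linearize \eqref{CH} about a fixed profile. We use several known ideas: the spectral gap about a shifted profile \cite{Chen}, inner variations to derive the Gibbs--Thomson law \cite{LM}, and the control of an energy gap by the dissipation, as in \cite{COW}. We combine them with a duality argument that bounds $g$ in the maximum norm.

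The results concern the continuous equation, noiseless data, and closed edges away from $\pd\Omega$. We lower $\eps$ in many small steps rather than the two steps of \cite{BEG1,GLS}. We neither prove nor need uniqueness or convergence to an equilibrium.

Section~\ref{sec:time} contains the recovery theorems, Section~\ref{sec:stat} the spurious stationary solutions, and Section~\ref{sec:opt} the lower bounds.

\paragraph{Notation.} We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the product and norm of $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ for the duality pairing with $H^1(\Omega)$. Double bars denote norms on $\Omega$. Single bars with a subscript denote norms on the edge set $\Gamma$, and $|\cdot|_p$ is the $L^p(\Gamma)$-norm. On each component of $\Gamma$ we use Fourier series in arc length. Then $\HH:=(-\pd_y^2)^{1/2}$, and $\Pi_\mu$ is the projection onto the frequencies $|\xi|\le\mu$.

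\section{The time-dependent problem}\label{sec:time}

Let $\Omega=(0,1)^2$ be divided into $N^2$ pixels of side $h=1/N$. The transition profile of \eqref{CH} is
\[
U(\sigma)=\sin\sigma\ \text{ for }|\sigma|\le\pi/2,\qquad U(\sigma)=\sign\sigma\ \text{ otherwise}.
\]
Fix a smooth radial probability density $\omega$ on $\R^2$ that is positive exactly on $\{|x|<2\}$, and put $\omega_\eps=\eps^{-2}\omega(\cdot/\eps)$. The function $\Theta(\sigma)=\int\omega(x)\sign(\sigma-x_1)\,dx$ satisfies $\Theta'>0$ on $(-2,2)$. Hence there is a nondecreasing $C^{1,1}$ function $\Upsilon:\R\to[-1,1]$ with $\Upsilon\circ\Theta=U$, and it is constant near $\pm1$. Our assumptions are as follows.

\begin{enumerate}[label=(A\arabic*)]
\item The edge set $\Gamma$ of $I$ is a nonempty finite union of disjoint closed $C^3$ curves, with curvature $\kappa$ and unit normal $\mathbf n$ pointing into $\{I=1\}$. For some $M\ge1$ and $r=1/M$, the map $(y,s)\mapsto y+s\mathbf n(y)$ is a diffeomorphism of $\Gamma\times(-2r,2r)$ onto a subset of $\Omega$, and
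\[
|\Gamma|+|\kappa'|_\infty+|\HH\kappa|_\infty\le M .
\]
\item The data satisfy $|I_h|\le1$, and $I_h=I$ wherever $\dist(x,\Gamma)>2h$.
\item For a number $\rho\in(0,1]$ put $\nu=\rho^{-1}\mathbf 1_{\Omega\setminus D}$. For $k=k_0,k_0+1,\dots,N$ we solve \eqref{CH} with
\[
\eps=1/k,\qquad\alpha=k/\rho,\qquad\text{that is,}\quad\lambda=\nu/\eps,
\]
for a time at least $\eps\log(1/\eps)$, starting from the final state of the previous stage. The last stage runs forever. The first stage starts from
\[
u_0=\Upsilon\big(\omega_{1/k_0}*(\nu I_h)\big),
\]
where functions are extended to $\R^2$ by even reflections.
\end{enumerate}
We call (A3) the \emph{continuation}. In each stage a solution is a pair with
\[
u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;(H^1)'),\qquad w\in L^2(0,T;H^1)
\]
on bounded time intervals, which satisfies \eqref{CH} for a.e.\ $t$. By \cite[Theorem~1]{GLS}, such a pair exists in a bounded convex domain for initial values in $\KK$, provided the data are not identically $1$ or $-1$ on $\Omega\setminus D$.

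\begin{remark}
Since $\HH\kappa$ is the Hilbert transform of $\kappa'$, disjoint closed $C^{3,\beta}$ edges in $\Omega$ satisfy (A1) for some $M$. Assumption (A2) covers pixel averages and values at pixel centres. The initial guess is a contrast-adjusted blur of the known data, at a scale independent of $N$. The last stage can be reached in total time $O(\log^2N)$.
\end{remark}

\begin{thm}\label{thm:1}
For every $M$ there are constants $k_0$, $N_0$, $K$ and $C_*$ with the following property. Assume (A1)--(A3) and $N\ge N_0$. Let each pixel be known independently with probability $\rho$, where
\[
\rho N^2\ge C_*N^{4/3}\log N .
\]
Then, with probability at least $1-1/N$, the continuation has a solution, and every solution satisfies
\begin{equation}\label{main}
\int_{\{\dist(x,\Gamma)\ge Kh\}}|u(x,t)-I(x)|\,dx\le h^{9/4}\quad\text{at all times $t$ of the last stage}.
\end{equation}
In particular, on every pixel at distance at least $Kh$ from $\Gamma$, the mean of $u(t)$ is within $h^{1/4}$ of the true colour.
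\end{thm}

\begin{thm}\label{thm:2}
For every $M$ there are positive constants $k_0$, $K$, $L$, $c_*$ and $\delta_0$ with the following property. Let the measurable set $D$ be covered by discs of radius $\delta\le\delta_0$ whose centres are at least $L\delta$ apart. Assume (A1)--(A3) with $\rho=1$ and $N=\lfloor c_*\delta^{-3}\rfloor$. Then the continuation has a solution, and every solution satisfies \eqref{main}, where now $h=O(\delta^3)$.
\end{thm}

For comparison, a chord of length $\delta$ misses a curved edge by a distance of order $\delta^2$.

\subsection{Conditions on the known region}

Both theorems follow from a deterministic statement. It involves an integer $A\ge1$, a number $\eta\in(0,1/2]$ and integers $k_0\le n_0\le N$. The constants $A,\eta,k_0,n_0$ will be chosen in this order. For $\eps=1/k$ set
\[
\ell=\eps^{1/3},\qquad B=A+4,\qquad\Sigma=\{|s|<B\eps\}.
\]
For each $k$ we fix a partition of $\Gamma$ into arcs $\Gamma_i$ with lengths in $[\eta\ell/2,\eta\ell]$. The sets $\{y\in\Gamma_i,\ j\eps<s<(j+1)\eps\}$ with $-B\le j<B$ are the \emph{cells} of stage $k$.
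\begin{enumerate}[label=(M\arabic*)]
\item On almost every horizontal line, the mean of $\nu$ over any segment of length $h^{1/3}$ in $\Omega$ is at most $3$.
\item $|\int_Q(\nu-1)\,dx|\le\eta|Q|$ for every cell $Q$ of every stage.
\item $|\int_Q(\nu-1)\,dx|\le|Q|/n_0$ for each of the $n_0^2$ squares $Q$ of side $1/n_0$ that tile $\Omega$.
\end{enumerate}

\begin{prop}\label{prop}
One can choose $A,\eta,k_0,n_0$, depending only on $M$, such that under (A1)--(A3) and (M1)--(M3) the continuation has a solution, and every solution satisfies \eqref{main} with $K=A+2$.
\end{prop}

By (M2) both colours occur in the data, so existence follows from \cite{GLS}. From now on $C_0$ denotes constants that depend only on $M$. The constants $c$, $C$ and those in $O(\cdot)$ may also depend on $A$, but not on $\eta$, $\eps$, $N$ or time. The symbol $o(\cdot)$ refers to $\eps\to0$ with $M,A,\eta$ fixed, uniformly in everything else. We take $k_0$ large, and hence $\eps$ small, without further comment.

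Bounding a function on each segment by its mean plus its variation, we get from (M1) and $h\le\eps$ that
\begin{equation}\label{mask}
\int_\Omega\nu|q|\,dx\le6\int_\Omega|q|+\ell|\nabla q|\,dx\qquad\text{for all }q\in W^{1,1}(\Omega).
\end{equation}

\subsection{Decomposition of the solution}

In the tube $\{|s|<r\}$ we have
\[
dx=J\,ds\,dy,\qquad J=1-s\kappa(y)\in[\tfrac12,\tfrac32],\qquad|\nabla q|^2=q_s^2+J^{-2}q_y^2 .
\]
Double integrals are taken with respect to $ds\,dy$. Let $\chi\in C_c^\infty(-r,r)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-r/2,r/2]$. For a function $\varphi$ on $\Gamma$ put $P\varphi=\chi(s)e^{-|s|\HH}\varphi$, extended by zero. Since $e^{-|s|\HH}$ is the Poisson semigroup,
\begin{equation}\label{P1}
|P\varphi(\cdot,s)|_p\le|\varphi|_p,\qquad|P\varphi(\cdot,s)-\varphi|_p\le|s|\,|\HH\varphi|_p\qquad(1\le p\le\infty),
\end{equation}
the latter for $|s|\le r/2$.

\begin{lem}\label{lem:ext}
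For smooth $\varphi$ and $q\in H^1(\Omega)$,
\begin{gather}
\norm{P\varphi}\le C_0|\varphi|_{H^{-1/2}},\qquad\norm{\nabla P\varphi}\le C_0|\varphi|_{H^{1/2}},\label{P2}\\
\Big|(\nabla q,\nabla P\varphi)-2\int_\Gamma q\,\HH\varphi\Big|\le C_0\norm{q}_{H^1}|\varphi|_{H^{-1/2}}.\label{P3}
\end{gather}
Moreover, there are functions $w_0$ and $F$ with $\norm{w_0}_{W^{1,\infty}}+|F|_\infty\le C_0$ such that
\begin{equation}\label{w0}
w_0=\tfrac\pi4\kappa\ \text{ on }\Gamma,\qquad(\nabla w_0,\nabla q)=\int_\Gamma Fq\quad\text{for all }q\in H^1(\Omega).
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi=e^{-|s|\HH}\varphi$. Parseval's identity gives \eqref{P2} and
\[
\iint_{|s|<r}\Phi^2+s^2(\Phi_s^2+\Phi_y^2)\le C_0|\varphi|_{H^{-1/2}}^2 .
\]
Also $\iint(\chi q)_s\Phi_s+(\chi q)_y\Phi_y=2\int_\Gamma q\HH\varphi$. This integrand differs from the one in $(\nabla q,\nabla P\varphi)$ by at most $C_0(|q|+|\nabla q|)(|\Phi|+|s||\nabla\Phi|)$, which proves \eqref{P3}.

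Now take $\varphi=\frac\pi4\kappa$ and $w_1=P\varphi$. By (A1), $\Phi_y$, $\Phi_s$ and $s\Phi_{yy}$ are bounded. Since
\[
\Delta=\pd_s^2+J^{-2}\pd_y^2-\kappa J^{-1}\pd_s+s\kappa'J^{-3}\pd_y
\]
and $\Phi_{ss}+\Phi_{yy}=0$ for $s\ne0$, the function $w_1$ is Lipschitz and $\Delta w_1$ is bounded in $\Omega\setminus\Gamma$. Solve $\Delta w_2=\Delta w_1$ in $\Omega\setminus\Gamma$ with $w_2=0$ on $\Gamma$ and $\pd_nw_2=0$ on $\pd\Omega$. The energy estimate and local $W^{2,4}$ estimates, after reflection across $\pd\Omega$, give $\norm{w_2}_{W^{1,\infty}}\le C_0$. Then $w_0=w_1-w_2$ is Lipschitz and harmonic off $\Gamma$, and Green's formula gives \eqref{w0}.
\end{proof}

For $b\in H^1(\Gamma)$ with $|b|_\infty\le(A+1)\eps$, let $V^b=U((s-b(y))/\eps)$ in the tube and $V^b=I$ elsewhere. Its transition layer is $\Lambda^b=\{|s-b(y)|<\pi\eps/2\}$. For $u\in\KK$ and $v=u-V^b$ define
\[
Y(u,b)=\eps\norm{\nabla v}^2+\frac1\eps\norm v^2+\frac1\eps\int_{\Omega\setminus\Lambda^b}|v|\,dx,\qquad Z(u,b)=|b'|_2^2+Y(u,b).
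\]
One-dimensional interpolation, Ladyzhenskaya's inequality and the Cauchy--Schwarz inequality give, for $Y\le1$,
\begin{equation}\label{basic}
\sup_y\int_{-r}^rv^2\,ds+\int_\Gamma\sup_{|s|<r}v^2\,dy+\norm v_{L^4}^2\le CY,\qquad\norm v_{L^1}\le C\eps Y^{1/2}.
\end{equation}
The first bound uses only the two quadratic terms of $Y$. Since $|U'|,|U''|\le1$, the difference $d=V^{b_1}-V^{b_2}$ satisfies
\begin{equation}\label{diff}
\eps^{-1}\norm d^2+\eps\norm{d_s}^2\le C\eps^{-2}|b_1-b_2|_2^2 .
\end{equation}

\begin{lem}\label{lem:mod}
Let $|b|_\infty\le A\eps$ and $Z(u,b)\le\eps^{9/8}$. There is a unique $g$ with $|g-b|_\infty\le\eps/10$ and
\begin{equation}\label{orth}
\int(u-V^g)\,\pd_sV^g\,ds=0\qquad\text{for all }y\in\Gamma .
\end{equation}
It satisfies $|g-b|_\infty^2\le C\eps Z(u,b)$ and $Z(u,g)\le CZ(u,b)$. Both $g\in H^1(\Gamma)$ and $Z(u,g)$ depend continuously on $u\in H^1(\Omega)$.
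\end{lem}

\begin{proof}
Condition \eqref{orth} reads $\Xi(y,g(y))=0$, where $\Xi(y,a)=\int u(y,s)U'((s-a)/\eps)\,ds$. For $|a-b(y)|\le\eps/10$, \eqref{basic} gives
\[
\pd_a\Xi=\frac1\eps\int_{|s-a|<\pi\eps/2}u\sin\frac{s-a}\eps\,ds\ge\frac\pi2-\frac15-C(Y/\eps)^{1/2}\ge1 .
\]
Also $\Xi(y,b(y))^2\le C\eps\int(u-V^b)^2ds=o(\eps^2)$. So there is a unique zero, and
\[
|g-b|_\infty^2\le C\eps Y(u,b),\qquad|g-b|_2^2\le C\eps^2Y(u,b).
\]
Implicit differentiation gives $g'=-\pd_y\Xi/\pd_a\Xi$. This yields the continuous dependence and $|g'|_2^2\le C\eps\iint u_y^2\le CZ(u,b)$. Together with \eqref{diff}, it bounds the quadratic terms of $Y(u,g)$. Finally $V^g=V^b$ outside $\Lambda^b\cup\Lambda^g$, and by \eqref{basic},
\[
\int_{\Lambda^b\setminus\Lambda^g}|u-V^g|\,dx\le C\int_\Gamma|g-b|\sup_s|u-V^g|\,dy\le C\eps Z(u,b).\qedhere
\]
\end{proof}

Let $\osc b$ be the largest oscillation of $b$ on an arc of length $\eta\ell$. With a constant $A_0\le A-2$ to be fixed later, we call $u\in\KK$ \emph{prepared for $\eps$} if there is $b\in H^1(\Gamma)$ with
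\begin{equation}\label{prep}
|b|_\infty\le A_0\eps,\qquad\osc b\le\eps,\qquad Z(u,b)\le\eps^{14/11}.
\end{equation}
All that matters about the last exponent is that $5/4<14/11<9/7$.

\subsection{Uniform estimates}

Consider one stage, starting at $t=0$ from a prepared state. Let
\[
E(u)=\int_\Omega\frac\eps2|\nabla u|^2+\frac{1-u^2}{2\eps}\,dx .
\]
We apply the chain rule \cite[Lemme~3.3]{Brezis} in $(H^1)'$ to the convex functional equal to $\frac\eps2\norm{\nabla u}^2$ on $\KK$ and $+\infty$ elsewhere. It shows that $E(u(t))$ is absolutely continuous with derivative $\langle\pd_tu,w\rangle$. In particular $u$ is continuous in time with values in $H^1(\Omega)$.

Lemma~\ref{lem:mod} provides, for small $t$, a continuous family $g(t)$ satisfying \eqref{orth}, with
\begin{equation}\label{start}
|g(0)|_\infty\le(A_0+1)\eps,\qquad\osc g(0)\le2\eps,\qquad Z(u(0),g(0))\le C\eps^{14/11}.
\end{equation}
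We write $V,\Lambda,Y,Z$ for the objects that belong to $u(t)$ and $g(t)$, and
\[
v=u-V,\qquad f=u-I,\qquad z=w-w_0,\qquad G=\eps^{1/7}+\norm{\nabla z}.
\]
In this subsection we work on an interval $[0,T]$ on which
\begin{equation}\label{boot}
|g|_\infty\le A\eps,\qquad Z\le\eps^{5/4}.
\end{equation}
Estimates that involve $w$ hold for a.e.\ $t$. We shall often use that $J=1+O(\eps)$ on $\Sigma$, that $\eps^2V_{ss}=-V\mathbf 1_\Lambda$, and that
\begin{equation}\label{ident}
V_y=-g'V_s,\quad\ \eps\!\int V_s^2\,ds=\frac\pi2,\quad\ \int(V-I)\,ds=-2g,\quad\ \int v_yV_s\,ds=g'\!\int vV_{ss}\,ds .
\end{equation}
The last identity is the $y$-derivative of \eqref{orth}.

\paragraph{First estimate.} We compare $Z$ with the relative energy
\[
\FF=E(u)-\tfrac\pi2|\Gamma|-(w_0,f).
\]
Since $E$ is quadratic, $E(u)=E(V)+\LL(v)+\frac12\QQ(v)$, where $\QQ(v)=\eps\norm{\nabla v}^2-\eps^{-1}\norm v^2$ and
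\begin{equation}\label{L}
\LL(q)=\eps(\nabla V,\nabla q)-\frac1\eps(V,q)=\eps\iint\kappa V_sq-\frac1\eps\int_{\Omega\setminus\Lambda}Vq\,dx+\eps\iint J^{-1}V_yq_y .
\end{equation}
For $q=v$ the middle term equals $Y_c:=\eps^{-1}\int_{\Omega\setminus\Lambda}|v|$, because $|u|\le1$. By \eqref{basic}, the first term is $O(\eps Y^{1/2})$, and $\eps|\int vV_{ss}\,ds|\le C(Y/\eps)^{1/2}$. Using \eqref{ident} in the last term, we find
\begin{equation}\label{Lv}
|\LL(v)-Y_c|\le C(\eps+\eps^{-1/2}Z)Y^{1/2}.
\end{equation}

There are $m\ge2$ and $c>0$ such that
\[
\int_{-B}^B(q'^2-q^2)\,d\sigma+m\int_{(-B,B)\cap\{|\sigma-a|>\pi/2\}}q^2\,d\sigma\ge c\int_{-B}^B(q'^2+q^2)\,d\sigma
\]
whenever $|a|\le A$ and $\int qU'(\cdot-a)=0$. Otherwise there are counterexamples with $H^1$-norm one, $m\to\infty$ and $c\to0$. Along a subsequence $a$ converges, and the functions converge uniformly to some $q$ that vanishes for $|\sigma-a|\ge\pi/2$ and has $\int q'^2\le\int q^2$. So $q$ is a multiple of $U'(\cdot-a)$, hence zero. The derivatives then tend to zero in $L^2$, a contradiction.

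Rescaling this inequality on each normal segment of $\Sigma$, we get
\[
\QQ(v)+\frac m\eps\int_{\Omega\setminus\Lambda}v^2\,dx\ge c\big(\eps\norm{\nabla v}^2+\eps^{-1}\norm v^2\big).
\]
Now $mv^2\le\frac12|v|+4m^3v^4$, and $\eps^{-1}\norm v_{L^4}^4\le C\eps^{1/4}Y$ by \eqref{basic} and \eqref{boot}. Hence
\begin{equation}\label{coer}
\QQ(v)+Y_c\ge cY .
\end{equation}
A direct computation, which uses that $w_0$ is Lipschitz, gives
\[
E(V)=\frac\pi2\int_\Gamma(1-\kappa g)+\Big(\frac\pi4+O(\eps)\Big)|g'|_2^2,\qquad(w_0,f)=-\frac\pi2\int_\Gamma\kappa g+O(\eps^2+\eps Y^{1/2}).
\]
The terms linear in $g$ cancel in $\FF$. As $Y=o(\eps)$, \eqref{Lv} and \eqref{coer} yield
\begin{equation}\label{est1}
cZ-C\eps^2\le\FF\le CZ+C\eps^2 .
\end{equation}

\paragraph{Second estimate.} We derive an approximate Gibbs--Thomson law. Let $\psi\in W^{1,\infty}(\Gamma)$ and $q=\psi\chi u_s\in H_0^1(\Omega)$. By \eqref{CH2}, $w=-\eps\Delta u-u/\eps$ on the open set $\{|u|<1\}$, while $q=0$ a.e.\ on $\{|u|=1\}$. Thus $(w,q)=\eps(\nabla u,\nabla q)-\eps^{-1}(u,q)$. With $e=\frac\eps2u_s^2+\frac{1-u^2}{2\eps}$, integration by parts in $s$ turns this into
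\begin{equation}\label{stress}
(w,q)=\iint\eps J^{-1}\chi\psi'u_yu_s+\psi\Big(\eps J\chi'u_s^2-(J\chi)_s\,e-\frac\eps2(J^{-1}\chi)_s\,u_y^2\Big).
\end{equation}
The region outside $\Sigma$ and the term with $u_y^2$ contribute $O(Z|\psi|_{W^{1,\infty}})$. On $\Sigma$ we have $-(J\chi)_s=\kappa$, and replacing $J^{-1}$ by $1$ costs $O(\eps Z^{1/2}|\psi'|_\infty)$. On the normal segments of $\Sigma$, \eqref{ident} gives
\begin{align*}
\int e\,ds&=\frac\pi2+\frac1\eps\int|v|\mathbf 1_{\Omega\setminus\Lambda}\,ds+\frac12\int\eps v_s^2-\frac{v^2}\eps\,ds,\\
\eps\int u_yu_s\,ds&=-\frac\pi2g'+2\eps g'\int vV_{ss}\,ds+\eps\int v_yv_s\,ds .
\end{align*}
In each line the last two terms are $O(Z)$ in $L^1(\Gamma)$. So the right-hand side of \eqref{stress} equals $\frac\pi2\int_\Gamma(\kappa\psi-g'\psi')+O(\eps^{5/4}|\psi|_{W^{1,\infty}})$.

On the left we write $u=\sign s+f$ and obtain
\[
(w,q)=2\int_\Gamma w\psi-\iint f\psi\,(\chi Jw)_s .
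\]
The part of the last integral that involves $w_0$ is $O(\eps|\psi|_1+\eps Y|\psi|_\infty)$. The part that involves $z$ is $O(\eps^{1/2}|\psi|_2\norm z_{H^1})$, because $\sup_y\int f^2ds\le C\eps$. As $w_0=\frac\pi4\kappa$ on $\Gamma$, we conclude that
\begin{equation}\label{GT}
\Big|\int_\Gamma z\psi+\frac\pi4\int_\Gamma g'\psi'\Big|\le C\eps^{5/4}|\psi|_{W^{1,\infty}}+C\big(\eps+\eps^{1/2}\norm z_{H^1}\big)|\psi|_2 .
\end{equation}

Take $\psi=\Pi_{1/\ell}z$. Then $|\psi|_{W^{1,\infty}}\le C\ell^{-3/2}|\psi|_2$ and $|\int g'\psi'|\le C\eps\ell^{-2}|\psi|_2$, so $|\psi|_2\le C(\eps^{1/3}+\eps^{1/2}\norm z_{H^1})$. The trace theorem gives $|z-\psi|_2\le C\ell^{1/2}\norm z_{H^1}$. Combining these with $\norm z_{H^1}\le C(\norm{\nabla z}+|z|_2)$, we get
\begin{equation}\label{est2}
\norm z_{H^1}\le CG,\qquad|z|_2\le C\eps^{1/6}G .
\end{equation}

\paragraph{Third estimate.} We show that $G$ controls $Z$. We have $\norm w_{L^2(\Sigma)}\le C\eps^{1/2}(1+G)$ and $\norm v_{L^{4/3}(\Omega\setminus\Sigma)}\le C(\eps Y)^{3/4}\le C\eps Y^{1/2}$. Hence
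\[
|(w,v)|\le C\eps(1+G)Y^{1/2}.
\]
Choosing $\zeta=V$ in \eqref{CH2} gives $\LL(v)+\QQ(v)\le(w,v)$. By \eqref{Lv} and \eqref{coer}, the left-hand side is at least $cY-C\eps^{3/2}$. Therefore
\begin{equation}\label{estY}
Y^{1/2}\le C(\eps^{3/4}+\eps G).
\end{equation}

We split $g$ into three ranges of frequencies. For the lowest, \eqref{boot} gives $|\Pi_{1/\ell}g'|_2\le C\eps/\ell\le C\eps^{1/2}G$. Next let $\mu=\eps^{-9/8}$ and $\tilde g=\Pi_\mu g$, and use \eqref{GT} with $\psi=\tilde g-\Pi_{1/\ell}g$. Here
\[
\int_\Gamma g'\psi'=|\psi'|_2^2,\qquad|\psi|_{H^{-1/2}}\le C\ell^{3/2}|\psi'|_2,\qquad|\psi|_{W^{1,\infty}}\le C\mu^{1/2}|\psi'|_2 ,
\]
so that $|\psi'|_2\le C(\eps^{1/2}G+\eps^{11/16})$. Since $G\ge\eps^{1/7}$, we obtain
\begin{equation}\label{mid}
|\tilde g'|_2\le C\eps^{1/2}G .
\end{equation}

For the highest frequencies, note that $|g-\tilde g|_\infty\le C\mu^{-1/2}Z^{1/2}=o(\eps)$ and $|g-\tilde g|_2^2\le\eps^{9/4}Z$. Put $\tilde V=V^{\tilde g}$ and $d=V-\tilde V$, which is supported in $\Sigma$. Outside $\Lambda$ we have $V_s=0$, and so $|d|\le|g-\tilde g|^2/\eps^2$. With \eqref{diff} this gives
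\[
\eps^{-1}\norm d^2+\eps\norm{d_s}^2+\eps^{-1}\norm d_{L^1(\Omega\setminus\Lambda)}\le C\eps^{1/4}Z .
\]
Choosing $\zeta=\tilde V$ in \eqref{CH2} yields
\[
\LL(v)+\QQ(v)+\LL(d)+\eps(\nabla v,\nabla d)-\eps^{-1}(v,d)\le(w,v+d).
\]
We insert \eqref{L}, keep the terms that contain $d_y$, and estimate the others by the bounds above. The result is
\[
\eps\iint J^{-1}u_yd_y\le C\big(\eps^{3/2}+\eps^{1/8}Z+\eps(1+G)Z^{1/2}\big).
\]
Since $u_yd_y=(V_y+v_y)(V_y-\tilde V_y)\ge\frac12V_y^2-2v_y^2-2\tilde V_y^2$, the left-hand side is at least $c|g'|_2^2-CY-C|\tilde g'|_2^2$. Now \eqref{estY}, \eqref{mid} and Young's inequality give
\begin{equation}\label{est3}
Z\le C\eps G^2 .
\end{equation}

\paragraph{Fourth estimate.} By the chain rule, \eqref{CH1} and \eqref{w0},
\begin{equation}\label{energy}
\frac{d\FF}{dt}=\langle\pd_tu,z\rangle=-\norm{\nabla z}^2-\int_\Gamma Fz-\frac1\eps\int_\Omega\nu(u-I_h)z\,dx .
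\end{equation}
Outside $\Sigma$ we have $u-I_h=v$. Let $\vartheta$ be a cut-off function that equals $1$ outside $\Sigma$, vanishes on $\Lambda$, and has $|\nabla\vartheta|\le1/\eps$. Then $\vartheta|v|^{3/2}$ has $L^1$-norm at most $C\eps Y$, and its gradient has $L^1$-norm at most $CY$. By \eqref{mask}, \eqref{boot} and \eqref{estY},
\begin{equation}\label{far}
\frac1\eps\Big(\int_{\Omega\setminus\Sigma}\nu|v|^{3/2}dx\Big)^{2/3}\le C\eps^{-7/9}Y^{1/6}Y^{1/2}\le C\eps^{1/6}(1+G),
\end{equation}
because $-\frac79+\frac5{24}+\frac34>\frac16$. Also $\int\nu|z|^3\le CG^3$ by \eqref{mask} and \eqref{est2}. So $\Omega\setminus\Sigma$ contributes at most $C\eps^{1/6}(1+G)G$ to the last term of \eqref{energy}.

Cover $\Sigma$ by $O(1/\ell)$ discs $\mathcal O_j$ of radius $\ell$, centred on $\Gamma$, whose doubles have bounded overlap. By (M2), $\int_{\mathcal O_j\cap\Sigma}\nu\le C\eps\ell$. Let $z_j$ be the mean of $z$ over $\Gamma\cap\mathcal O_j$. We apply \eqref{mask} to $|z-z_j|^{28}$ times a cut-off function for $2\mathcal O_j$. The Sobolev--Poincar\'e inequality then gives
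\[
\int_{\mathcal O_j}\nu|z-z_j|^{28}dx\le C\ell^2\norm{\nabla z}_{L^2(2\mathcal O_j)}^{28}.
\]
By H\"older's inequality and \eqref{est2},
\[
\frac1\eps\int_\Sigma\nu|z|\,dx\le C\ell\sum_j\Big(|z_j|+(\ell/\eps)^{1/28}\norm{\nabla z}_{L^2(2\mathcal O_j)}\Big)\le C|z|_1+C\eps^{\frac16-\frac1{42}}\norm{\nabla z}\le C\eps^{1/7}G .
\]
Hence \eqref{energy} implies $\frac d{dt}\FF+\frac12G^2\le C\eps^{2/7}$. By \eqref{est1} and \eqref{est3} we have $\FF\le C\eps G^2$. Gronwall's inequality, \eqref{start} and \eqref{est1} now give
\begin{equation}\label{est4}
Z(t)\le C\eps^{14/11}e^{-ct/\eps}+C\eps^{9/7},\qquad\int_0^te^{-(t-t')/\eps}G(t')^2\,dt'\le C\eps^{5/4}.
\end{equation}
The second bound follows by integrating the differential inequality over intervals of length at most $\eps$ and summing.

\paragraph{Fifth estimate.} We represent $g$ by duality. Fix $t_*\in(0,T]$ and $y_*\in\Gamma$, and write $\tau=t_*-t$. On the component of $y_*$ let
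\[
\varphi(t)=\exp\big(-(\eps^{21/8}+\tfrac\pi4\tau)\HH^3\big)\delta_{y_*},\qquad R=\min\{1,(\eps^{21/8}+\tau)^{1/3}\}\ge\eps^{7/8},
\]
and let $\varphi=0$ on the other components. Then $\pd_t\varphi=\frac\pi4\HH^3\varphi$ and $\int_\Gamma\varphi=1$. The functions on $\R$ with Fourier transforms $|\xi|^i\xi^je^{-|\xi|^3}$, for integers $i,j\ge0$, are $O((1+y^2)^{-1})$. Scaling and Poisson summation therefore give, for $i+j\le3$,
\begin{equation}\label{kernel}
|\HH^i\pd_y^j\varphi|_p\le C_0R^{-i-j-1+1/p},\qquad\int_\Gamma|y-y_*|^{1/2}|\varphi|\,dy\le C_0R^{1/2}.
\end{equation}
Parseval's identity gives $|\varphi|_{H^{1/2}}\le C_0R^{-1}$ and $|\varphi|_{H^{-1/2}}^2\le C_0\log(2/R)\le C_0R^{-1/6}$.

Set $\av X=\eps^{-1}\int_0^{t_*}e^{-\tau/\eps}X(t)\,dt$. Direct integration and \eqref{est4} show that
\begin{equation}\label{av}
\av{R^{-\theta}}\le C_\theta\ell^{-\theta}\ \ (0\le\theta<3),\qquad\av{R^{-3}}\le C\eps^{-1}\log\frac1\eps,\qquad\av{G^2}\le C\eps^{1/4}.
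\end{equation}
We call $X$ \emph{negligible} if $\av{|X|}=o(1)$. With $\phi=P\varphi$, \eqref{CH1} and \eqref{w0} give
\begin{equation}\label{dual}
\frac d{dt}(f,\phi)=(f,\pd_t\phi)-(\nabla z,\nabla\phi)-\int_\Gamma F\varphi-\frac1\eps\int_\Omega\nu(u-I_h)\phi\,dx .
\end{equation}
We treat the terms in turn.

(i) Write $f=(V-I)+v$. By \eqref{P1}, \eqref{ident} and \eqref{boot}, every smooth $\psi$ satisfies
\[
\Big|(f,P\psi)+2\int_\Gamma g\psi\Big|\le C\big(\eps^2|\HH\psi|_1+\eps^2|\psi|_\infty+\eps^{13/8}|\psi|_2\big),
\]
where the last term accounts for $v$ on $\Sigma$. As $R\ge\eps^{7/8}$, it follows that
\begin{equation}\label{mass}
(f,\phi)=-2\int_\Gamma g\varphi+O(\eps^{9/8}),\qquad(f,\pd_t\phi)=-\frac\pi2\int_\Gamma g\HH^3\varphi+O(\eps^{9/8}R^{-3}).
\end{equation}
The last error is negligible.

(ii) By \eqref{P3} and by \eqref{GT} with $\psi=\HH\varphi$,
\[
(\nabla z,\nabla\phi)=-\frac\pi2\int_\Gamma g\HH^3\varphi+O\big(GR^{-1/12}+\eps^{5/4}R^{-3}+\eps^{1/2}GR^{-3/2}\big).
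\]
By \eqref{av} and the Cauchy--Schwarz inequality, the three errors have averages at most of order $\eps^{1/8-1/36}$, $\eps^{1/4}\log\frac1\eps$ and $\eps^{1/8}\log^{1/2}\frac1\eps$. So the first two terms on the right of \eqref{dual} cancel up to a negligible error.

(iii) By \eqref{mask} and \eqref{P2},
\[
\int_\Omega\nu|\phi|^3dx\le C|\varphi|_\infty\norm\phi\big(\norm\phi+\ell\norm{\nabla\phi}\big)\le CR^{-7/6}(1+\ell/R).
\]
In view of \eqref{far}, the part of the last term of \eqref{dual} outside $\Sigma$ is at most
\[
C\eps^{1/6}(1+G)R^{-7/18}(1+\ell/R)^{1/3}.
\]
Its average is $O(\eps^{1/6-7/54})$, so it is negligible.

(iv) On $\Sigma$ we replace $\phi$ by $\varphi$. By \eqref{P1} and $\int_\Sigma\nu\le C\eps$, the error is $O(\eps R^{-2})$, which is negligible.

Now define
\[
S(y,t)=F(y)+\frac1\eps\Big(2g+\int_{-B\eps}^{B\eps}\nu(u-I_h)J\,ds\Big).
\]
By (i)--(iv), $\frac d{dt}(f,\phi)+\eps^{-1}(f,\phi)+\int_\Gamma S\varphi$ is negligible. We multiply by $e^{-\tau/\eps}$, integrate over $(0,t_*)$ and use \eqref{mass} at both ends. At $t=t_*$, \eqref{kernel} gives $|\int g\varphi-g(y_*)|\le C\eps^{7/16}|g'|_2\le C\eps^{17/16}$. We arrive at
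\begin{equation}\label{est5}
g(y_*,t_*)=e^{-t_*/\eps}\int_\Gamma g(0)\varphi(0)+\frac\eps2\,\av{\textstyle\int_\Gamma S\varphi}+o(\eps).
\end{equation}

\paragraph{Sixth estimate.} We bound the source $S$. By (M2) and \eqref{boot}, $\int_{\Gamma_i}|S|\le C|\Gamma_i|$. If $S_i$ denotes the mean of $S$ over $\Gamma_i$, it follows that
\begin{equation}\label{S1}
|S_i|\le C,\qquad\Big|\int_\Gamma S\psi\Big|\le\max_i|S_i|\,|\psi|_1+C\eta\ell\,|\psi'|_1\quad\text{for }\psi\in W^{1,1}(\Gamma).
\end{equation}
We claim the sharper bound
\begin{equation}\label{S2}
|S_i|\le C_0(1+\eps^{-1}\osc g)+C\eta+o(1),
\end{equation}
in which the leading constant does not depend on $A$.

Choose an integer $j$ with $|j|\le A$ and $|g-j\eps|\le\eps+\osc g$ on $\Gamma_i$. Let $\Sigma_i$ be the union of the cells over $\Gamma_i$. The function $\bar f=\sign(s-j\eps)-\sign s$ is constant on each cell, so (M2) gives
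\[
\int_{\Sigma_i}\nu\bar f\,dx=\eps|\Gamma_i|\big(-2j+O(\eta+\eps)\big).
\]
The function $V-I_h-\bar f$ is bounded by $4$ and vanishes on all but $C_0(1+\eps^{-1}\osc g)$ cells of $\Sigma_i$. Each cell has $\nu$-mass at most $4\eps|\Gamma_i|$. Finally, \eqref{mask} gives $\int\nu v^2\le C\ell Y$, and hence
\[
\frac1{\eps|\Gamma_i|}\int_{\Sigma_i}\nu|v|\,dx\le C\Big(\frac Y{\eta\eps}\Big)^{1/2}=o(1).
\]
This proves \eqref{S2}.

Subtract the formulas \eqref{est5} for two points on an arc of length $\eta\ell$. The two kernels are translates of each other, and their difference $\psi$ has $|\psi|_1\le C\eta\ell/R$ and $|\psi'|_1\le C/R$. By \eqref{S1} and \eqref{av},
\begin{equation}\label{est6a}
\osc g(t)\le C_0e^{-t/\eps}\osc g(0)+C\eta\eps+o(\eps).
\end{equation}
Inserting \eqref{S1} and \eqref{S2} in \eqref{est5} itself gives
\begin{equation}\label{est6b}
|g(t)|_\infty\le C_0e^{-t/\eps}|g(0)|_\infty+C_0\Big(\eps+\sup_{[0,t]}\osc g\Big)+C\eta\eps+o(\eps).
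\end{equation}

\subsection{Passing to the next stage}

Fix one constant $C_0\ge1$ for \eqref{est6a} and \eqref{est6b}. Put $C_1=C_0(2C_0+2)+1$ and $A_0=C_1+2$, and choose an integer $A\ge C_0(A_0+1)+C_1+1$. Then choose $\eta$, and after it $k_0$, so that the terms $C\eta\eps+o(\eps)$ are at most $\eps/2$. With \eqref{start} we obtain
\begin{equation}\label{close}
\osc g(t)\le\big(2C_0e^{-t/\eps}+\tfrac12\big)\eps,\qquad|g(t)|_\infty\le\big(C_0(A_0+1)e^{-t/\eps}+C_1\big)\eps .
\end{equation}
By \eqref{est4} and \eqref{close}, the bounds \eqref{boot} improve to $|g|_\infty\le(A-1)\eps$ and $Z\le\frac12\eps^{5/4}$. Since $u$ is continuous in $H^1(\Omega)$, Lemma~\ref{lem:mod} with $b=g(t)$ continues $g$. Hence \eqref{boot} holds during the whole stage.

Let $t\ge\eps\log(1/\eps)$ and $\eps'=1/(k+1)$. We claim that $u(t)$ is prepared for $\eps'$, with $b=g(t)$. The first two conditions in \eqref{prep} follow from \eqref{close}. When $\eps$ is replaced by $\eps'$, the profile $V$ changes by a function $d$ supported in $\overline\Lambda$, with
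\[
|d|\le C\eps,\qquad|d_s|\le C,\qquad|d_y|\le C|g'| .
\]
The layer shrinks by a width $O(\eps^2)$. By \eqref{basic}, the region it leaves adds at most $C\eps(Y^{1/2}+\eps)$ to the last term of $Y$. So the new value of $Z$ is at most $C(Z+\eps^2)$, which is $o(\eps^{14/11})$ by \eqref{est4}. This proves the claim.

\subsection{The initial guess}

Let $\eps=1/k_0$. The squares in (M3) that come within $2h$ of $\Gamma$ have total area and total $\nu$-mass $O(1/n_0)$. On each of the other squares, $I_h=I$ is constant. Since $\omega_\eps$ is smooth, (M3) gives
\[
\norm{\omega_\eps*(\nu I_h-I)}_{W^{1,\infty}}\le\eps
\]
if $n_0$ is large in terms of $k_0$ and $M$.

Where $\dist(x,\Gamma)\ge2\eps$ we have $\omega_\eps*I=I$, and so $u_0=I$. At any other point $x$, compare $I$ with the half-plane image bounded by the tangent at the nearest point of $\Gamma$. In the disc of radius $2\eps$ about $x$ they differ on an area $O(\eps^3)$. Convolving with $\omega_\eps$ and $\nabla\omega_\eps$, we find
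\[
u_0=\Upsilon\big(\Theta(s/\eps)+q\big),\qquad|q|\le C\eps,\quad|\nabla q|\le C .
\]
Since $\Upsilon\in C^{1,1}$, the function $v=u_0-V^0$ satisfies $|v|\le C\eps$ and $|\nabla v|\le C$. Outside $\Lambda^0$ we have $\Upsilon'(\Theta(s/\eps))=0$, so $|v|\le C\eps^2$ there. Thus $Z(u_0,0)\le C\eps^2$, and $u_0$ is prepared.

By induction, \eqref{boot} holds during the last stage, where $\eps=h$. If $\dist(x,\Gamma)\ge(A+2)h$, then $x\notin\Lambda$ and $V(x)=I(x)$. The integral in \eqref{main} is therefore at most $hY\le h^{9/4}$. This proves Proposition~\ref{prop}. \qed

\subsection{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}

For a random mask and a set $Q\subset\Omega$, the variable $\rho N^2\int_Q\nu\,dx$ is a sum of independent variables with values in $[0,1]$. Chernoff's inequality gives, for $0<\theta\le1$,
\[
\mathbb P\Big(\Big|\int_Q(\nu-1)\,dx\Big|>\theta|Q|\Big)\le2\exp\big(-\theta^2\rho N^2|Q|/3\big).
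\]
We apply this to three families:
\begin{itemize}[nosep]
\item horizontal runs of $\lceil N^{2/3}\rceil+1$ pixels, with $\theta=1$;
\item the cells of all stages, with $\theta=\eta$;
\item the squares in (M3), with $\theta=1/n_0$.
\end{itemize}
For large $N$ there are at most $2N^2$ such sets, and each has area at least $\eta N^{-4/3}/4$. If $C_*$ and $N_0$ are large, (M1)--(M3) therefore hold with probability at least $1-1/N$. This proves Theorem~\ref{thm:1}.

In Theorem~\ref{thm:2} we have $\nu\le1$, so (M1) holds. Put $c_*=(\eta/L)^3$, so that $\eta\ell\ge L\delta$ in every stage. An arc $\{s=\text{const}\}$ of a cell $Q$ meets at most $C_0\eta\ell/(L\delta)$ of the discs, each in a length at most $C_0\delta$. Hence $|D\cap Q|\le C_0|Q|/L$. Also $|D|\le C_0/L^2$. For large $L$ these bounds give (M2) and (M3), and $N\ge n_0$ if $\delta_0$ is small. \qed

\section{The stationary problem}\label{sec:stat}

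Stationary solutions of \eqref{CH} exist for all parameters \cite[Theorem~2]{GLS}, and they are usually regarded as the inpainted images. At the sampling density of Theorem~\ref{thm:1}, some of them are wrong. In this section and the next, $I_h$ equals on each pixel the value of $I$ at its centre.

\begin{thm}\label{thm:3}
Let $I$ satisfy (A1), with $I=-1$ near $\pd\Omega$. Let $\eps=h$, and let each pixel be known independently with probability $\rho=o(N^{-1/2})$. With probability tending to one, there is a pair $(u,w)$ that is a stationary solution of \eqref{CH} for every $\alpha>0$, such that $u=I_h$ on $\Omega\setminus D$ and $u=-1$ outside a set of area at most $N^{-1/2}$.
\end{thm}

\begin{proof}
We first construct a droplet. Let $p''+p'/\sigma+p=0$ with $p(R)=1$ and $p'(R)=0$. As $R\to\infty$, $p(R+\cdot)$ tends to the cosine in $C^2_{\rm loc}$. So $p$ decreases to a first minimum $-\theta=-1+o(1)$ at $R'=R+\pi+o(1)$. Fix $R$ so large that $\theta>0$ and $\pi(R-1)^2/(4R'^2)>2/3$, and put $a=(1-\theta)/(1+\theta)\in(-1,1)$.

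With $\sigma=|x-x_0|/h$, let $u=1$ for $\sigma\le R$, let $u=(1+a)p(\sigma)-a$ for $R\le\sigma\le R'$, and let $u=-1$ for $\sigma\ge R'$. Then $u\in C^{1,1}$. For $w=a/h$, the function $w+h\Delta u+u/h$ vanishes where $|u|<1$ and has the sign of $u$ elsewhere. Hence \eqref{CH2} holds. The same is true for any family of disjoint droplets in $\Omega$.

Link two known pixels if their distance is at most $5R'h$. The expected number of connected sets of four known pixels is $O(N^2\rho^4)$. The expected number of linked pairs of different colours is $O(N\rho^2)$. Both tend to zero. So, with probability tending to one, each cluster has one colour and at most three pixels.

For a cluster with $I_h=1$ we use Inaba's random shift argument; see \cite{AHIU}. Centre droplets on a square lattice of spacing $2R'h$, shifted uniformly at random. A given pixel lies in the core $\{u=1\}$ of a droplet with probability greater than $2/3$. Hence some shift places the whole cluster in cores, and we keep only the droplets that are used. Droplets of different clusters are disjoint, and they avoid the known pixels with $I_h=-1$. Thus $\lambda(I_h-u)=0$, and \eqref{CH1} holds because $w$ is constant. The droplets have total area at most a constant times $|\Omega\setminus D|$, whose expectation is $\rho$. Markov's inequality completes the proof.
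\end{proof}

\section{Optimality}\label{sec:opt}

A \emph{method} is any rule, possibly randomized, that assigns a colour to every pixel from the positions and values of the known pixels. We call its output \emph{$K$-accurate} if it is correct on all pixels at distance at least $Kh$ from $\Gamma$. Pixels are again known independently with probability $\rho$. The next proof uses the usual family of bumps, as in \cite{KT}.

\begin{thm}\label{thm:4}
There is an absolute constant $M_0$ such that for every $K\ge1$ there is $c>0$ with the following property. If $N$ is large and $\rho N^2\le cN^{4/3}\log N$, then for every method there is an image satisfying (A1) with $M=M_0$ for which the output is $K$-accurate with probability at most $\exp(-cN^{1/6})$.
\end{thm}

\begin{proof}
Let $a=(2K+6)h$ and $m=\lfloor a^{-1/3}\rfloor$. Fix $\beta\in C_c^\infty(0,1)$ with $0\le\beta\le1$ and $\beta(1/2)=1$. For $\theta\in\{0,1\}^m$ let $\{I=1\}$ be bounded, in polar coordinates about the centre of $\Omega$, by the curve with radius
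\[
\frac14+a\sum_{j=0}^{m-1}\theta_j\,\beta\Big(\frac{m\vartheta}{2\pi}-j\Big),\qquad0\le\vartheta<2\pi .
\]
Then $\kappa=4+O(1/m)$, $\kappa'=O(1)$ and $\kappa''=O(m)$, with absolute constants. Splitting the integral
\[
\HH\kappa(y)=\frac1\pi\int_0^\infty\frac{2\kappa(y)-\kappa(y+t)-\kappa(y-t)}{t^2}\,dt
\]
at $t=1/m$ gives $\HH\kappa=O(1)$. The curve is also $C^2$-close to the circle, so (A1) holds with an absolute $M_0$.

Consider the pixel that contains the point of radius $\frac14+\frac a2$ in the middle of the $j$th sector. Its distance from the curve exceeds $Kh$, and its colour determines $\theta_j$. Hence a $K$-accurate output determines $\theta$.

Each bit $\theta_j$ affects at most $C'N^{2/3}$ pixels, where $C'$ depends on $K$, and these sets of pixels are disjoint. If $c\le1/(12C')$, each set is entirely unknown with probability at least $N^{-1/6}$, independently of the others. Choose $\theta$ uniformly at random. Given the observations, the unobserved bits are independent and uniform. The average probability of success is therefore at most $(1-\frac12N^{-1/6})^m$. Some $\theta$ does no better than the average, and the claim follows after decreasing $c$.
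\end{proof}

We finally compare with total variation inpainting \cite{CS}, posed with a white background.

\begin{prop}
Let $\{I=1\}$ be the disc of radius $1/4$ centred in $\Omega$. For every $K\ge1$ there is $c>0$ such that, if $\rho N^2\le cN^{3/2}\log N$, the following holds with probability tending to one. For every $\alpha>0$, every minimizer of
\[
\int_{\R^2}|\nabla u|+\frac\alpha2\int_{\Omega\setminus D}(u-I_h)^2\,dx,\qquad u=-1\text{ outside }\Omega,
\]
equals $-1$ on some pixel inside the disc at distance at least $Kh$ from its boundary.
\end{prop}

\begin{proof}
Suppose that an open half-plane $H$ meets no known pixel with $I_h=1$. Replacing $u$ by $-1$ on $H$ does not increase the fidelity term. It creates a jump on $\pd H$ whose cost is at most the variation of $u$ in $H$ in the direction normal to $\pd H$. As $u+1$ has compact support, this is strictly less than the total variation in $H$, unless $u=-1$ there. So every minimizer equals $-1$ on $H$.

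Consider half-planes that cut a cap of depth $(K+4)h$ from the disc. Each contains a pixel inside the disc at distance at least $Kh$ from the circle, and each meets $O(N^{1/2})$ pixels with $I_h=1$. We can choose a number of order $N^{1/2}$ of them for which these sets of pixels are disjoint. For small $c$ each set is entirely unknown with probability at least $N^{-1/4}$. With probability tending to one, this happens for at least one of them.
\end{proof}

\end{document}
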